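# Totally 2-closed finite groups with nontrivial Fitting subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezoomand, Iranmanesh, Praeger and Tracey classified the totally 2-closed finite groups with trivial Fitting subgroup, and asked whether there are other insoluble examples. We show that there are infinitely many, including infinitely many quasisimple ones. We extend the classification to all finite groups with a component outside an explicit exceptional class. We also correct the earlier classification: the Lyons group is not totally 2-closed.

## 1. Introduction

Groups and sets are finite, and actions are on the right. The *2-closure* of $G\le \mathrm{Sym}(\Omega)$ consists of the permutations that agree on each pair of points with some element of $G$ [W]. A group is *totally 2-closed* if it equals its 2-closure in every faithful action.

### Previous results

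* A soluble group is totally 2-closed if and only if it is cyclic, or the direct product of a generalised quaternion group and a cyclic group of odd order ([AA] and [AAT, Theorem A]).
* Theorem 1.2 of [AIPT] states that there are 47 nontrivial totally 2-closed groups with $F(G)=1$. They are the products of distinct groups from $\mathrm J_1,\mathrm J_3,\mathrm J_4,\mathrm{Ly},\mathrm{Th},\mathbb M$ that do not involve both $\mathrm{Th}$ and $\mathbb M$. These six simple groups are still quoted in the recent paper [GYZ].

Question 1 of [AIPT] asks whether insoluble totally 2-closed groups with $F(G)\ne1$ exist, and whether they can be classified. I know of no earlier example.

### New results

Call a prime power $q=p^f$ **good** if
$$q\equiv1\pmod 4,\qquad f\in\{1,2,4,8,\dots\},\qquad q\ne5,29.$$
For odd $q$, choose $\lambda\in\mathbb F_{q^2}$ such that $\lambda^2$ generates $\mathbb F_q^\times$, and put
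$$\mathrm{SL}_2^*(q)=\langle \mathrm{SL}_2(q),\ \mathrm{diag}(\lambda,\lambda^{-1})\rangle\le \mathrm{SL}_2(q^2).$$
This is a double cover of $\mathrm{PGL}_2(q)$ with a unique involution.

A *component* is a subnormal quasisimple subgroup. Call a quasisimple group with nontrivial cyclic centre **exceptional** if it is one of the following.

* **(X1)** The group $2.A_{2m}$, where $m>3$ is a product of distinct primes congruent to $3$ modulo $8$.
* **(X2)** A group that is neither some $2.A_n$ nor a quotient of a simply connected group of Lie type.

Class (X2) is finite. It consists of proper covers of sporadic groups and of covers involving exceptional Schur multipliers. Every exceptional group has centre of order divisible by 2 or 3 [GLS, §6.1].

**Theorem 1.** *Let $G$ have at least one component that is not exceptional. Then $G$ is totally 2-closed if and only if $G\cong C\times D$, where $C$ is cyclic, $\gcd(|C|,|D|)=1$, and either*

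*(a) $D$ is $\mathrm{SL}_2(q)$ or $\mathrm{SL}_2^*(q)$ with $q$ good; or*

*(b) $D\neq1$ is totally 2-closed and $F(D)=1$.*

**Theorem 2.** *The Lyons group is not totally 2-closed.*

Every nontrivial group with $F(G)=1$ satisfies the hypothesis of Theorem 1. By Theorem 2 and Lemma 2.3 below, 24 of the 47 groups in [AIPT] must be removed. The rest of [AIPT] then identifies the groups in (b) as the 23 products of distinct groups from $\mathrm J_1,\mathrm J_3,\mathrm J_4,\mathrm{Th},\mathbb M$ that do not involve both $\mathrm{Th}$ and $\mathbb M$. I have not repeated the computations for those groups, and no proof below depends on them.

Theorem 1 answers the existence part of Question 1. It also settles the double cover of $\mathrm{PGL}_2(9)$ left open in [AIPT, §8], which is $\mathrm{SL}_2^*(9)$. The example $\mathrm{SL}_2(9)$, of order 720, corrects the remark there that no example has order below 1440.

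### What is not settled

Theorem 1 does not cover groups whose components are all exceptional, or insoluble groups with no component. Theorem B of [AAT], which asserts that total 2-closure passes to $F(G)$, would exclude the latter. I do not use it, because its proof appears to treat the $G$-conjugates of an action of $F(G)$ as equivalent actions, which they need not be. Lemma 5.1 proves the case needed here.

### Background

We use the classification of finite simple groups, and standard facts on their multipliers, tori and automorphisms from [GLS]. We also use Gaschütz's theorem: a central extension by a group of order 2 splits if it splits over a Sylow 2-subgroup. No computer calculations are made.

## 2. Systems of cosets

A *system* in $G$ is a family of right cosets $H_ix_i$, any two of which meet. Equal subgroups necessarily carry equal cosets, so we may write a system as $(Hx_H)_{H\in\mathcal S}$. It is *admissible* if $\mathcal S$ is closed under conjugation and $\bigcap\mathcal S=1$.

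**Lemma 2.1.** *A faithful action of $G$ on $\Omega$ is 2-closed if and only if every system $(G_\alpha x_\alpha)_{\alpha\in\Omega}$ has a common element. Hence $G$ is totally 2-closed if and only if every admissible system has a common element.*

*Proof.* An element $x$ of the 2-closure gives the system of cosets $\{g:\alpha^g=\alpha^x\}$. Conversely, a system gives a map $\alpha\mapsto\alpha^{x_\alpha}$ that agrees with an element of $G$ on each pair. This map is injective, so it lies in the 2-closure. It lies in $G$ exactly when the cosets have a common element. Finally, the sets $\mathcal S$ occurring in admissible systems are exactly the sets of point stabilisers of faithful actions. ∎

We may *translate* a system on the right by an element of $G$. We may also *enlarge* it: if $H\in\mathcal S$ and $H\le K$, we adjoin the cosets $K^gx_{H^g}$ for $g\in G$.

Call a group $E$ **obstructed** if it has an admissible system with no common element for which $\mathcal S$ is invariant under $\mathrm{Aut}(E)$. Equivalently, $E$ has a faithful action that is not 2-closed and whose set of stabilisers is $\mathrm{Aut}(E)$-invariant.

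Part (a) of the next lemma is a variant of Wielandt's dissection theorem [W] and of the factorisation lemma in [AAT].

**Lemma 2.2.** *Let $G$ be totally 2-closed.*

*(a) If $N$ and $HN$ are normal in $G$ and $\mathrm{Core}_G(H)\cap N=1$, then $HN=\mathrm{Core}_G(H)\times N$. In particular, if also $H\cap N=1$, then $H\trianglelefteq G$.*

*(b) No normal subgroup of $G$ is obstructed, and every abelian normal subgroup is cyclic.*

*(c) No component of $G$ is obstructed.*

*Proof.* (a) For $g\in HN$, the coset $Ng$ and the conjugates of $H$ form an admissible system. A common element lies in $\mathrm{Core}_G(H)\cap Ng$.

(b) An obstructing system in a normal subgroup is admissible in $G$, which proves the first assertion. An elementary abelian group of order $r^d$, with $d\ge2$, has more than $d$ hyperplanes. Any choice of one coset of each hyperplane is a system. There are more than $r^d$ such choices, so the group is obstructed. The second assertion follows.

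(c) Let $E_1,\dots,E_k$ be the conjugates of an obstructed component $E_1$. By (b) they have the same cyclic centre $Z$. Take an obstructing system $(Hx_H)_{H\in\mathcal S_1}$ in $E_1$, and transport $\mathcal S_1$ to a family $\mathcal S_i$ in $E_i$. The cosets
$$H_1H_2\cdots H_k\,x_{H_1}\qquad(H_i\in\mathcal S_i)$$
form a system whose set of subgroups is $G$-invariant.

Fix $H_1$, and let $I$ be the intersection of the groups $H_1\cdots H_k$ over all $H_2,\dots,H_k$. Quasisimplicity gives $\bigcap_{H\in\mathcal S_i}HZ=Z$, so $I\le E_1$. Moreover,
$$H_1\cdots H_k\cap E_1=H_1\prod_{i\ge2}(H_i\cap Z).$$
For each prime $r$ we can make all $H_i\cap Z$ with $i\ge2$ into $r'$-groups, because $Z$ is cyclic and $\bigcap\mathcal S_i=1$. Hence $I=H_1$. The new system is therefore admissible and has no common element, a contradiction. ∎

**Lemma 2.3.** *If $A\times B$ is totally 2-closed, then so are $A$ and $B$, and $\gcd(|F(A)|,|B|)=1$. Conversely, a direct product of two totally 2-closed groups of coprime orders is totally 2-closed.*

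*Proof.* An admissible system in a direct factor is admissible in the product.

Suppose a prime $r$ divides both $|F(A)|$ and $|B|$. By Lemma 2.2(b), $A$ has a normal subgroup $\langle a\rangle$ of order $r$. Take $b\in B$ of order $r$. Then $\langle ab\rangle$ complements $B$ in $\langle a\rangle\times B$, so it is normal in $A\times B$. Thus $\langle a,b\rangle$ is a noncyclic abelian normal subgroup, a contradiction.

In a product of groups of coprime orders, every coset is a product of cosets. The converse follows by projecting a system to the two factors. ∎

## 3. Obstructed quasisimple groups

**Lemma 3.1.** *Let $H,K$ be proper subgroups of a quasisimple group $E$. If $H\cap Z(E)=1$ and $E=H^\alpha K$ for all $\alpha\in\mathrm{Aut}(E)$, then $E$ is obstructed.*

*Proof.* Take $g\notin Z(E)$. The cosets $H^\alpha$ and $K^\beta g$, for $\alpha,\beta\in\mathrm{Aut}(E)$, meet pairwise. Since $\bigcap H^\alpha=1$ and $\bigcap K^\beta\le Z(E)$, they have no common element. ∎

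The next lemma develops the index-two argument of [AIPT, §6].

**Lemma 3.2.** *Suppose that $O_p(L)=1$, that $U$ is a Sylow $p$-subgroup of $L$, that $N_L(U)=U\rtimes T$ with $T$ abelian, and that $L=U\,N_L(T)\,U$. If the Sylow 2-subgroup of $T$ is not cyclic, then $L$ is obstructed.*

*Proof.* For $\chi$ in the character group $\widehat T$, put $H_\chi=U\ker\chi$. The action on the disjoint union of the coset spaces of the $H_\chi$ is faithful. Its set of stabilisers is $\mathrm{Aut}(L)$-invariant.

Put $\eta(\chi)=1$ if $\chi$ is a square in $\widehat T$, and $\eta(\chi)=-1$ otherwise. Then $\eta(\chi^a)=\eta(\chi)^a$ for all integers $a$. So for any $\chi,\psi$, the rule $\chi^a\psi^b\mapsto\eta(\chi)^a\eta(\psi)^b$ defines a character of $\langle\chi,\psi\rangle$. By duality,
$$\text{some } s\in T \text{ satisfies } \chi(s)=\eta(\chi)\text{ and }\psi(s)=\eta(\psi).\tag{1}$$

Choose $t_\chi\in T$ with $\chi(t_\chi)=\eta(\chi)$, and define $x:H_\chi g\mapsto H_\chi t_\chi g$. This permutation commutes with $L$. Every $L$-orbit on pairs contains a pair $(H_\chi n,H_\psi)$ with $n\in N_L(T)$. The character $s\mapsto\chi(nsn^{-1})$ has the same $\eta$-value as $\chi$. Applying (1) to it and to $\psi$ gives an element of $T$ agreeing with $x$ on this pair. So $x$ lies in the 2-closure.

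If $x$ were induced by an element of $L$, that element would lie in $UT$, and $\eta$ would be evaluation at an element of $T$. Then the squares would have index at most 2 in $\widehat T$, contrary to hypothesis. ∎

**Proposition 3.3.** *Let $E$ be a non-exceptional quasisimple group with nontrivial cyclic centre. Then $E$ is obstructed, or $E\cong\mathrm{SL}_2(q)$ with $q$ good.*

*Proof.* Either $E=2.A_n$ with $n\ge7$, or $E=\widehat E/Z_0$, where $\widehat E$ is simply connected of Lie type and $Z_0<Z(\widehat E)$.

**Case 1: $E=\mathrm{SL}_2(q)$, with $q$ odd and not good.** If $q\equiv3\pmod4$, $q=5$ or $q=29$, then $E$ has subgroups $H,K$ whose orders are, respectively,
$$\bigl(q(q-1)/2,\ 2(q+1)\bigr),\qquad(5,24),\qquad(203,120).$$
These orders are coprime with product $|E|$, so Lemma 3.1 applies.

Otherwise $q=q_0^e$ with $e>1$ odd. Let $\Delta$ be the largest odd-order subgroup of $\mathbb F_q^\times$, and let
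$$\Omega_\Delta=(\mathbb F_q^2\setminus\{0\})/\Delta .$$
The stabilisers are the Hall $2'$-subgroups of the Borel subgroups. The orbit of $([v],[w])$ is determined by $\det(v,w)\Delta$ when $v,w$ are independent, and by $c\Delta$ when $w=cv$. Since $(q-1)/(q_0-1)$ is odd, the map $c\mapsto c^{q_0}$ acts trivially on $\mathbb F_q^\times/\Delta$. This field automorphism therefore lies in the 2-closure, but not in $E$.

**Case 2: $\widehat E=\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$, with $n\ge3$** (compare [GYZ]). Let $E$ act on the $Z_0$-orbits of:

* nonzero vectors and nonzero covectors, for $\mathrm{SL}_n(q)$;
* nonzero isotropic vectors, for $\mathrm{SU}_3(q)$;
* vectors of norm 1, for $\mathrm{SU}_n(q)$ with $n\ge4$.

The set of stabilisers is invariant under diagonal, field and graph automorphisms.

Let $\Gamma$ be $\mathrm{GL}_n(q)$ or $\mathrm{GU}_n(q)$ accordingly. The stabiliser in $\Gamma$ of any two of the listed objects maps onto $\det\Gamma$. In the linear case this holds because $n\ge3$. In the unitary case it holds because the two vectors lie in a proper nondegenerate subspace. So the 2-closure contains $\Gamma/Z_0$, which acts faithfully. This group is larger than $E$, since $Z(\widehat E)\neq1$ forces $\det\Gamma\ne1$.

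**Case 3: types $B_n,C_n$ $(n\ge2)$, $D_n,{}^2D_n$ $(n\ge4)$ and $E_7$.** Here $q$ is odd. A Cartan subgroup of $\widehat E$ is a direct product of $l$ cyclic groups of even order, where $l\geq2$ is the $BN$-rank. Either $Z_0=1$, or $|Z_0|=2$ and $l\ge3$. Lemma 3.2 applies, by the Bruhat decomposition.

**Case 4: type $E_6^\varepsilon$, with $q\equiv\varepsilon\pmod3$.** Here $Z_0=1$. Let $E$ be the fixed-point group of a Steinberg endomorphism $\sigma$ of the simply connected algebraic group. Use its standard subgroups $U,T,N$, so that $E=UNU$, and Bourbaki's numbering of the roots. Put
$$a=\alpha_1^\vee-\alpha_6^\vee,\qquad b=\alpha_3^\vee-\alpha_5^\vee,\qquad y=a-b.$$
Every root pairs with $y$ to a multiple of 3, and $\langle\omega_1,y\rangle=1$.

Let $Y$ be the coroot lattice if $\varepsilon=+$, and $\mathbb Za+\mathbb Zb$ if $\varepsilon=-$. The group $N$ acts on $Y$ as the Weyl group of type $E_6$ or $A_2$, respectively. Let $\Lambda$ be the $N$-orbit of the minuscule weight $\omega_1|_Y$.

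Every member of $\Lambda$ takes a value congruent to 1 modulo 3 on $y$. The difference of two distinct members takes a value $\pm1$ or $\pm2$ on some coroot of this $E_6$ or $A_2$. So distinct members are linearly independent modulo 3.

Choose $\zeta\in\overline{\mathbb F}_q$ of order $3(q-\varepsilon)_3$. The Sylow 3-subgroup of $T$ is $T_3=Y\otimes\langle\zeta^3\rangle$. For $\mu\in\Lambda$ put
$$A_\mu=\ker(\mu|_{T_3})\times O_{3'}(T),\qquad H_\mu=UA_\mu .$$
Linear independence gives $A_\mu A_\nu=T$ whenever $\mu\ne\nu$.

The centre of $E$ is the image under $y$ of the cube roots of unity, so each $H_\mu$ is core-free. Standard diagonal and field automorphisms fix each $H_\mu$. For $\varepsilon=+$, the graph automorphism sends $\Lambda$ to $-\Lambda$, so it permutes the $H_\mu$. It remains to show that the action on the union of their coset spaces is not 2-closed.

Put $t=y(\zeta)$. Then $t^{-1}\sigma(t)=y(\zeta^{\varepsilon q-1})$ is central and nontrivial. So $t$ induces an outer diagonal automorphism of $E$. Choose $t_\mu\in T_3t^{-1}$ with $\mu(t_\mu)=\zeta^{-1}$, and define
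$$x:H_\mu g\mapsto H_\mu t_\mu gt .$$
This permutation normalises $E$ and induces conjugation by $t$, so $x\notin E$.

For $n\in N$, it sends $(H_\mu n,H_\nu)$ into the orbit of $(H_\mu cn,H_\nu)$, where $c=t_\mu\,nt_\nu^{-1}n^{-1}\in T_3$. Define $\nu'\in\Lambda$ by $\nu'(nsn^{-1})=\nu(s)$. These two pairs lie in the same orbit provided $c\in A_\mu A_{\nu'}$. This is automatic if $\nu'\ne\mu$. If $\nu'=\mu$, then $\mu(c)=\zeta^{-1}\zeta=1$. Hence $x$ lies in the 2-closure.

**Case 5: $E=2.A_n$, with $n\ge7$.** Apply Lemma 3.1 with $K$ the preimage of $A_{n-1}$. It suffices to find a transitive subgroup of $A_n$ that *lifts*, meaning that its preimage in $E$ splits. By Gaschütz's theorem we need only lift its Sylow 2-subgroup.

Recall that $E$ is the preimage of $A_n$ in $\mathrm{Spin}(n)$, and that a sum of real representations that lift to spin groups also lifts. An involution lifts exactly when its number of transpositions is divisible by 4. A cyclic or elementary abelian 2-group lifts if all its involutions do.

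* If $n$ is odd, take a regular cyclic group.
* If $8\mid n$, take a regular group $C_2^a\times C_m$ with $m$ odd.
* If $n=4m$ with $m$ odd, use the set $Q_8\times\mathbb Z/m$ with $(-u,c)$ identified with $(u,-c)$. The group $(\mathbb Z/m)^4\rtimes Q_8$ acts transitively on it. The permutation representation of $Q_8$ is a sum of copies of $Q_8\to V_4\le A_4$ and of the quaternion representation. The first lifts because the preimage of $V_4$ is $Q_8$. The second lifts because it factors through the simply connected group $S^3$.

Finally let $n=2m$ with $m$ odd. Since $E$ is not exceptional, $m$ has either a prime-power divisor $s>1$ with $s\equiv1\pmod4$, or a prime divisor $s\equiv7\pmod8$. It suffices to treat degree $2s$, and then take the product action with a regular $C_{m/s}$.

* Let $s\equiv1\pmod4$, and let $c$ generate the Sylow 2-subgroup of $\mathbb F_s^\times$. On $\mathbb F_s\times\{1,2\}$, extend the translation group $\mathbb F_s^2$ by $h:(u,1)\mapsto(u,2)\mapsto(cu,1)$. The permutation $h$ has an even number of cycles, all of even length, so it is even. The involution in $\langle h\rangle$ has $s-1$ transpositions.
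* Let $s\equiv7\pmod8$. The even-weight binary quadratic residue code $\mathcal C$ of length $s$ is nonzero and cyclic, and all its weights are divisible by 4. Take $\mathcal C\rtimes C_s\le C_2\wr C_s$. ∎

## 4. The new examples

**Theorem 4.1.** *If $q$ is good, then $\mathrm{SL}_2(q)$ and $\mathrm{SL}_2^*(q)$ are totally 2-closed.*

Write $E=\mathrm{SL}_2(q)$, $z=-1$ and $Z=\langle z\rangle$. Bars denote images modulo $Z$. We use the following classical results.

* **Dickson and Galois** [Hu, II.8.27–8.28]. A proper subgroup of $\mathrm{PSL}_2(q)$ fixes a point of the projective line, or is cyclic or dihedral of order dividing $q\pm1$, or is $A_4$, $S_4$ or $A_5$, or is a subfield subgroup $\mathrm{PSL}_2(q_0)$ or $\mathrm{PGL}_2(q_0)$. Its index is at least $q$, except that index 6 occurs for $q=9$.
* **Carlitz–McConnel** [McC]. If all difference quotients of $\varphi:\mathbb F_q\to\mathbb F_q$ lie in a proper subgroup of $\mathbb F_q^\times$, then $\varphi(u)=au^{p^j}+c$ with $0\le j<f$.

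Determinant classes, Carlitz's theorem and the three-point argument at the end of this section are also used, for 3-closures, in [GYZ].

Let $H_1$ be the Hall $2'$-subgroup of a Borel subgroup of $E$, and let $H_2\le E$ be cyclic of order $(q+1)/2$. Every odd-order subgroup of $E$ lies in a conjugate of $H_1$ or $H_2$. Both conjugacy classes are $\mathrm{Aut}(E)$-invariant.

**Lemma 4.2.** *$E$ is 2-closed on the cosets of $H_1$, and on the cosets of $H_2$.*

*Proof.* Let $x$ lie in the 2-closure.

*The action for $H_1$* is on the set $\Omega_\Delta$ of Section 3. We may assume that $x$ fixes $[(1,0)]$ and $[(0,1)]$. It commutes with scalars and preserves determinants modulo $\Delta$. So it maps $[(u,1)]$ to $[(\varphi(u),1)]$, where $\varphi(0)=0$ and all difference quotients of $\varphi$ lie in $\Delta$.

Thus $\varphi(u)=au^{p^j}$, and $au^{p^j-1}\in\Delta$ for all $u\ne0$. It follows that $a\in\Delta$ and that $(q-1)_2$ divides $p^j-1$. If $j>0$, then $\gcd(p^j-1,q-1)$ divides $\sqrt q-1$, because $f$ is a power of 2. But $\sqrt q-1$ has smaller 2-part than $q-1$. So $j=0$. Writing $a=b^2$ with $b\in\Delta$, we see that $x$ is induced by $\mathrm{diag}(b,b^{-1})$.

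*For $H_2$*, let $V$ be the space of trace-zero $2\times2$ matrices, with quadratic form $Q=-\det$. Conjugation by $E$ induces $\Omega(V)$. Fix a nonsquare $\nu$, and put $\Sigma=\{s\in V:Q(s)=\nu\}$. This is a single $E$-orbit with stabiliser $H_2\times Z$. So $\Sigma$ is the set of $Z$-orbits on the cosets of $H_2$.

As $x$ commutes with $z$, it induces a permutation of $\Sigma$ preserving inner products. Since $\Sigma$ spans $V$, this permutation extends to an isometry $x'$.

Choose $u_1,u_2\in V$ with $Q(u_1)Q(u_2)$ a nonsquare. Each plane $u_i^\perp$ contains $q\pm1>2$ members of $\Sigma$, so it is spanned by two of them. Hence $x'$ agrees on $u_i^\perp$ with an element of $\Omega(V)$. If $x'\notin\Omega(V)$, then the reflections in $u_1$ and $u_2$ both lie in $\Omega(V)x'$. This is impossible, since their spinor norms differ.

We may therefore assume that $x'=1$, so that $\alpha^x\in\{\alpha,\alpha^z\}$ for each point $\alpha$. If $\alpha^x=\alpha$ and $\beta^x=\beta^z$, then some $g\in E_\alpha$ has $gz\in E_\beta$. But $g$ and $gz$ cannot both have odd order. Hence $x\in Z$. ∎

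**Lemma 4.3.** *Let $H\in\{H_1,H_2\}$. Suppose that $K<M\le E$ and $M=K(M\cap H^g)$ for all $g\in E$. Then $U\le K<M\le N_E(U)$ for some Sylow $p$-subgroup $U$ of $E$.*

*Proof.* The index $|M:K|$ divides every $|M\cap H^g|$. So it is odd, and equals $|\overline M:\overline K|$. Let $r$ be any prime dividing it.

If $H=H_2$, then $M$ contains the subgroup of order $r$ in every $H^g$. So $M=E$ and $|E:K|\le(q+1)/2$, contrary to Galois' bound.

So $H=H_1$. Every point of the projective line is then fixed by an element of order $r$ in $\overline M$. Such an element fixes at most two points, so $\overline M$ has at least $(q+1)/2\ge5$ subgroups of order $r$. This excludes cyclic and dihedral groups, $A_4$ and $S_4$. We exclude three more possibilities.

*Suppose $\overline M=A_5$.* The index $|M:K|$ divides the order of an odd-order subgroup of $A_5$, so it equals 5. There are six subgroups of order 5, so $q=9$. But then $5\nmid|H|$.

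*Suppose $\overline M$ is a subfield subgroup over $\mathbb F_{q_0}$.* If $r\mid q_0(q_0-1)$, its elements of order $r$ fix only points of the subline $\mathbb P^1(q_0)$. If $r\mid q_0+1$, they fix no point of that subline. In both cases some point is missed.

*Suppose $M=E$.* Then $\overline K$ is transitive on the line, and its order is divisible by
$$|\overline E:\overline H|=(q+1)(q-1)_2/2,$$
a multiple of $2(q+1)$. By Dickson's list, this number divides 24 or 60. So $q\in\{5,9,29\}$. Of these only 9 is good, and then the number is 40, a contradiction.

Thus $\overline M$ fixes a point $\infty$. It acts on the other points as a group of affine maps, with translation subgroup $U_0$, say. At most $|U_0|$ of those points are fixed by nonidentity elements, so $|U_0|=q$. Elements of order $p$ in $\overline M$ fix only $\infty$, so $r\ne p$. As $r$ was arbitrary, $K$ contains the normal Sylow $p$-subgroup of $M$. ∎

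*Proof of Theorem 4.1.* Let $G$ be either group, and let $(Kx_K)_{K\in\mathcal S}$ be an admissible system. Some member of $\mathcal S$ omits the unique involution $z$. It therefore has odd order and lies in $E$. After enlarging the system, we may assume that $\mathcal S$ contains the conjugates of some $H\in\{H_1,H_2\}$.

Translate so that $x_H=1$. Each coset $H^gx_{H^g}$ then meets $H$, so it lies in $E$. By Lemma 4.2 these cosets have a common element. After translating again, we may take $x_{H^g}=1$ for all $g$. We show that $x_K\in K$ for every $K\in\mathcal S$.

Since $Kx_K$ meets every $H^g$, we have
$$x_K\in\widehat K:=\bigcap_{g\in G}KH^g .$$
The set $\widehat K$ is the subgroup of elements preserving each $K$-orbit on the cosets of $H$. By Dedekind's law, $\widehat K=K(\widehat K\cap H^g)$ for all $g$. In particular $|\widehat K:K|$ is odd.

We may suppose that $\widehat K\ne K$. Then Lemma 4.3 applies to $K\cap E<\widehat K\cap E$. So $\widehat K$ lies in the stabiliser $G_\alpha$ of a point $\alpha$ of the line, and $K$ contains $O_p(G_\alpha)$.

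For each point $\beta$, let $\theta_\beta:G_\beta\to\mathbb F_{q^2}^\times$ give the eigenvalue on $\beta$. Its kernel is $O_p(G_\beta)$. With $A=\theta_\alpha(K)$, the conjugates of $K$ are the groups $K_\beta=\theta_\beta^{-1}(A)$. Since $x_{K_\beta}\in\widehat{K_\beta}\le G_\beta$, the class $c_\beta=\theta_\beta(x_{K_\beta})A$ is defined and has odd order.

For $\beta\ne\gamma$, an element of $K_\beta x_{K_\beta}\cap K_\gamma x_{K_\gamma}$ has determinant 1, so $c_\beta c_\gamma=1$. Using three distinct points gives $c_\alpha^2=1$. Hence $c_\alpha=1$ and $x_K\in K$.

So $1$ is a common element of the system. ∎

## 5. Proof of Theorem 1

**Lemma 5.1.** *Let $R$ be totally 2-closed, with no components and with $|F(R)|$ coprime to 6. Then $R$ is cyclic.*

*Proof.* Put $F=F(R)$, so that $C_R(F)\le F$. If $R=F$, apply [AA]. Otherwise let $M/F$ be a minimal normal subgroup of $R/F$. We derive a contradiction.

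*Step 1: the group $M/F$.* Suppose that $M/F$ is an $s$-group for a prime $s$. For each prime $r\ne s$, the Schur–Zassenhaus theorem gives a complement to $O_r(R)$ in $M$, and this complement is normal by Lemma 2.2(a). Then $M$ is nilpotent, which is false. So $N:=M/F\cong S^k$ with $S$ nonabelian simple.

P. Hall's theorem [Hu, III.13.10] states that, for odd $r$, a noncyclic $r$-group whose characteristic abelian subgroups are all cyclic is the central product of its cyclic centre and a characteristic extraspecial group of exponent $r$. By Lemma 2.2(b), it applies to every noncyclic $O_r(R)$.

For some $r$, with extraspecial factor $P$, the group $M$ acts nontrivially on $V=P/Z(P)$. Otherwise the perfect residual of $M$ would centralise $F$. Fix such an $r$. Then $N$ acts faithfully on $V$.

The group $P$ has an automorphism $\tau$ of order 2 that inverts $V$ and is central modulo $\mathrm{Inn}(P)$. Let $M_0$ consist of the elements of $M$ whose action on $P$ commutes with $\tau$. By the Frattini argument, $M=PM_0$. Also $M_0\cap O_r(R)=Z(O_r(R))$. So $M_0/O_{r'}(F)$ is a central extension of $N$ by a cyclic $r$-group.

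If this extension split, $O_r(R)$ would have a complement in $M$. That complement would be normal by Lemma 2.2(a), and $M$ would act trivially on $V$. So $r$ divides the order of the Schur multiplier of $S$. As $r\ge5$, it follows that $S$ is $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$ with $r\mid\gcd(n,q\mp1)$. In particular $n\ge5$, $q\ge4$ and $r\nmid q$.

*Step 2: all orbits are long.* The commutator form makes $V$ a symplectic space, of dimension $2m$, say. We claim that every $R$-orbit $\mathcal O$ of 1-spaces has more than $r^m$ members.

Each 1-space lies in a proportion $1/(r^m+1)$ of the Lagrangian subspaces. So if $|\mathcal O|\le r^m$, some Lagrangian contains no member of $\mathcal O$. Write its preimage in $P$ as $H\times Z(P)$. Then $H$ is core-free.

For $v\in\mathcal O$, let $K_v$ be the preimage of $v^\perp$. We have $K_vH^g=P$ for all $v\in\mathcal O$ and $g\in R$. Choose $y\in P$ outside some $K_v$. The cosets $H^g$ and $K_vy$ form an admissible system with no common element. This proves the claim.

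*Step 3: a short orbit.* If $V$ had a proper nonzero invariant subspace, then that subspace or its perpendicular space would contain an orbit violating Step 2. If $V$ were a direct sum of $h\ge2$ subspaces of dimension $b$ permuted by $R$, there would be an orbit of size less than $hr^b/4\le r^m$. So $V$ is irreducible and primitive.

By Clifford's theorem, $V|_N\cong V_1^e$ with $V_1$ faithful and irreducible. Let $\mathbb K=\mathrm{End}_N(V_1)$ and $d=\dim_{\mathbb K}V_1$. The elements of $R$ inducing a given automorphism of $N$ restrict to $N$-homomorphisms from a fixed twist of $V_1$ into $V$. There are at most $|\mathbb K|^e=|V|^{1/d}$ of these. Step 2 therefore gives
$$|\mathrm{Aut}(N)|>|V|^{1/2-1/d}\ge5^{d/2-1}.\tag{2}$$

By [LS], for $n\ge5$ a nontrivial irreducible representation of $S$ in characteristic not dividing $q$ has degree at least $(q^n-q)/(q+1)$. This is at least $\delta:=q^{n-2}\ge64$. Over an algebraic closure of $\mathbb K$, the module $V_1$ is a tensor product of $k$ such representations, so $d\ge\delta^k$.

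On the other hand, $|\mathrm{Aut}(S)|<q^{n^2}<5^{2\delta/5}$ for $n\ge5$ and $q\ge4$. Hence
$$|\mathrm{Aut}(N)|<k!\,5^{2k\delta/5}\le5^{\delta^k/2-1},$$
contradicting (2). ∎

*Proof of Theorem 1.* The listed groups are totally 2-closed by Theorem 4.1 and Lemma 2.3.

Conversely, let $G$ be totally 2-closed with a non-exceptional component $E$. By Lemma 2.2 and Proposition 3.3, every component of $G$ is simple, exceptional, or $\mathrm{SL}_2(q)$ with $q$ good.

**Case A: $E$ is simple.** We begin as in [AIPT, §2]. The normal closure $L$ of any simple component is a minimal normal subgroup. If $P$ is a Sylow 2-subgroup of $L$, then $G=N_G(P)L$, and the core of $N_G(P)$ meets $L$ trivially. By Lemma 2.2(a), $L$ is a direct factor of $G$, and so it is simple.

Thus $G=D\times R$, where $D\ne1$ is the product of the simple components. By Lemma 2.3, the groups $D$ and $R$ and all simple factors of $D$ are totally 2-closed.

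The only nonabelian simple groups of order prime to 3 are the Suzuki groups. They have 2-transitive actions, so they are not totally 2-closed. Hence $6$ divides $|D|$, and $|F(R)|$ is coprime to 6 by Lemma 2.3.

A component of $R$ would have centre of order divisible by 2 or 3, so $R$ has no components. By Lemma 5.1, $R$ is cyclic. Its order is coprime to $|D|$ by Lemma 2.3. This gives (b).

**Case B: $E=\mathrm{SL}_2(q)$ with $q$ good.** Suppose $E$ has $k\ge2$ conjugates. Their product satisfies Lemma 3.2, because the product of their split tori maps onto $C_2^k$. This contradicts Lemma 2.2(b). So $E\trianglelefteq G$. Put $X=C_G(E)$ and $Z=Z(E)=\langle z\rangle$.

*We claim that $X$ has no element of order 4.* Suppose $j\in X$ has order 4. For each point $\alpha$ of the line, let $U_\alpha$ be the Sylow $p$-subgroup of $E_\alpha$, and choose $i_\alpha\in E_\alpha$ of order 4. Put $H=U_\infty\langle i_\infty j\rangle$.

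The core of $H$ lies in $H\cap X=\langle zj^2\rangle$. This group has order at most 2 and does not contain $z$. By Lemma 2.2(b), $H$ is core-free.

Consider the cosets $U_\alpha Xi_\alpha$ together with the $G$-conjugates of $H$. In $EX/X\cong\mathrm{PSL}_2(q)$, let $J_\alpha$ be the subgroup of order $2q$ fixing $\alpha$. The coset $U_\alpha Xi_\alpha$ is the full preimage of the set of involutions of $J_\alpha$. Each conjugate of $H$ maps onto some $J_\beta$. Any two points are fixed by a common involution, so our cosets meet pairwise.

They therefore form an admissible system. A common element would lie in the core of $H$, yet $1\notin U_\alpha Xi_\alpha$. This contradiction proves the claim.

The Sylow 2-subgroups of $X$ are thus elementary abelian. By Gaschütz's theorem, $X=Z\times C$ for some subgroup $C$. Since $C$ complements $E$ in $EX$, it is normal in $G$. If $t\in C$ were an involution, then $\langle zt\rangle$ would complement $C$ in $X$ and so be normal, contrary to Lemma 2.2(b). Hence $|C|$ is odd.

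Now $G/EX$ embeds in $\mathrm{Out}(E)\cong C_2\times C_f$, an abelian 2-group. Let $D$ be the product of $E$ and a Sylow 2-subgroup of $G$. Then $D$ complements $C$, so $G=C\times D$ by Lemma 2.2(a). The group $C$ is totally 2-closed, and it is soluble by the odd order theorem. So it is cyclic by [AAT, Theorem A]. Its order is coprime to $|D|$ by Lemma 2.3.

An involution $t\in D\setminus E$ would generate a complement to $E$ in the normal subgroup $E\langle t\rangle$, so it would be central. This is impossible, since $C_D(E)=Z$. Thus $D$ has a unique involution, and $D/Z$ has dihedral Sylow 2-subgroups.

By the Gorenstein–Walter theorem [Go, §16.3], an almost simple group with socle $\mathrm{PSL}_2(q)$ and dihedral Sylow 2-subgroups contains $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with odd index. So $D=E$ or $D/Z\cong\mathrm{PGL}_2(q)$.

In the second case, consider the difference of the classes of $D$ and $\mathrm{SL}_2^*(q)$ in $H^2(\mathrm{PGL}_2(q),C_2)$. In the corresponding extension, every involution lifts to an involution. Take lifts of two involutions generating a dihedral Sylow 2-subgroup. They generate a complement over that subgroup, since otherwise some involution would lift to an element of order 4. By Gaschütz's theorem the difference is zero, so $D\cong\mathrm{SL}_2^*(q)$. (This uniqueness is a special case of an observation of Glauberman; see [BC].) This gives (a). ∎

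## 6. Proof of Theorem 2

We use the following facts about $G=\mathrm{Ly}$, from [Atlas] and [ILLSS, Lemma 2.19.1].

* Every involution of $G$ has centraliser $2.A_{11}$.
* An element $x$ of class $3A$ has centraliser $3.\mathrm{McL}$, in which every involution has centraliser $3\times2.A_8$.
* The normaliser $N_G(\langle x\rangle)=3.\mathrm{McL}{:}2$ has order $5388768000$. The action of $G$ on the conjugates of $\langle x\rangle$ has subdegrees
$$1,\quad15400,\quad534600,\quad1871100,\quad7185024.$$

The subdegrees are distinct, so every orbital is self-paired. The stabilisers of two distinct points have orders $349920$, $10080$, $2880$ and $750$, all of which are even.

We claim that any $x,y\in3A$ are inverted by a single element of $G$. Choose an involution $t$ normalising both $\langle x\rangle$ and $\langle y\rangle$. If $t$ inverts both, we are done. If it inverts exactly one, choose $g$ interchanging $\langle x\rangle$ and $\langle y\rangle$. Then $tt^g$ inverts both.

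Otherwise $x,y\in C_G(t)=2.A_{11}$. Their images in $A_{11}$ have centralisers involving $A_8$, so they are 3-cycles. Any two 3-cycles are inverted by a common permutation of the at most six points that they move. We can make this permutation even, by multiplying by a disjoint transposition if necessary. A 3-cycle has a unique preimage of order 3, so a preimage of this permutation inverts both $x$ and $y$. This proves the claim.

Hence the map $x\mapsto x^{-1}$ lies in the 2-closure of $G$ acting by conjugation on $3A$. It is nontrivial and commutes with $G$. Since $Z(G)=1$, it does not lie in $G$. ∎

The error in [AIPT, §4] is the reported computation that the two-point stabiliser $2.S_7$ lies in $3.\mathrm{McL}$. It cannot lie there, because $3\times2.A_8$ has no subgroup $2.S_7$.
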